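\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Dividing a Budget among Agents Who Can Hide Projects:\\
\large A Deterministic Strategyproof $2.325$-Approximation for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A funder selects projects subject to a budget. The projects belong to
agents, who can conceal them and who care only about their own funded projects.
There are no transfers. I construct a deterministic mechanism under which
concealment is never profitable and whose approximation ratio, for any number of
agents, is $1+t<2.325$, where $t$ is the real root of $t^3=t+1$. The best
published ratio is $3$. The mechanism divides the budget so that an agent's share
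never falls when she reveals another project. A variant achieves the same ratio,
up to an arbitrarily small loss, in polynomial time. No deterministic
strategyproof mechanism has a ratio below $2$ for all numbers of agents. The
optimal ratio between these two bounds remains open.

\medskip
\noindent\textsc{Keywords}: Mechanism Design without Money, Knapsack, Project
Choice, Voluntary Disclosure\\
\textsc{JEL Classification}: C61, D47, D82
\end{abstract}

\section{Introduction}

A funder has a fixed budget and wants to spend it on the most valuable collection
of projects. The cost and value of a project can be verified once it is proposed,
but only its owner knows that it exists. Each owner wants as much value as
possible from her own projects. She may therefore hold back a cheap project so
that a more expensive one is funded in its place. This paper asks how much value
the funder must give up to make full disclosure a dominant strategy when neither
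payments nor lotteries are available.

This is the knapsack problem with strategically owned items
\cite{CGL,FJ,CKK}. For an arbitrary number of agents, Cembrano, Klimm and Knaack
\cite{CKK} give a deterministic strategyproof mechanism that secures a third of
the optimal value, and a randomized one that secures half in expectation. The
December 2026 account in \cite{CKKM} reports the same deterministic bound.

The difficulty lies with projects that take more than half of the budget. Such a
project must sometimes be funded. Once it is, its owner is entitled to at least
its value however many further projects she reveals, since she could always hide
them. Those further projects can raise the optimum while the large project keeps
them, and everyone else's, out of the budget. So the funder must judge a large
project against everything its owner might yet reveal.

The \emph{cutoff mechanism} does this through two inequalities. An agent can take
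command of the budget on the condition that she leaves room for the other agents'
small projects whose value per unit of cost reaches a cutoff. She qualifies if
what she can then fund is valuable enough relative to the projects that are shut
out. The agent who qualifies at the highest cutoff is chosen. If nobody
qualifies, the budget is divided greedily.

Theorem \ref{thm:sp} shows that this mechanism is strategyproof. Theorem
\ref{thm:ratio}, the main result, shows that its approximation ratio is
\[
\rho=1+t=2.3247\ldots,\qquad\text{where } t \text{ is the real root of } t^3=t+1 .
\]
It therefore always secures more than $43\%$ of the optimal value. Theorem
\ref{thm:poly} obtains the ratio $\rho+\varepsilon$ in polynomial time, with exact
strategyproofness. These results do not determine the optimal deterministic
ratio: the lower bound in Proposition \ref{prop:lower} tends to $2$.

\[ \ast\ast\ast \]

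An example closes this section. Section \ref{sec:model} sets out the model,
Section \ref{sec:mech} defines the mechanism, Section \ref{sec:eff} gives its
guarantee, and Section \ref{sec:comp} treats computation. Earlier work is
discussed in Section \ref{sec:lit}. The proofs are in the appendix.

\subsection{An Example}\label{sec:ex}

The budget is $1$, and a project is written as (value, cost). Ann, Bob and Carol
own, respectively,
\[
a=(10,\,0.9),\qquad b=(10,\,0.6),\qquad x=(8,\,0.2).
\]
The optimum is $18$, so funding $a$ alone looks tolerable. Suppose, however, that
Ann also owns $a'=(9,\,0.2)$. If she can get $10$ by hiding $a'$, then she must get
at least $10$ when she reveals it. This forces the funder to choose $a$, beside
which nothing fits. The optimum is now $27$, and the ratio is $2.7$.

Project $b$ is a safer commitment than $a$, although their values are equal. The
other agents can produce only $8$ with the money that $b$ needs, against $18$ with
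the money that $a$ needs. The cutoff mechanism accordingly gives Bob the whole
budget in the first situation.

When $a'$ is revealed, the others can produce $17$ at the cost of $b$, and Bob no
longer qualifies for the whole budget. He does qualify if he leaves room for
$a'$, the small project with the highest value per unit of cost. The mechanism
then funds $b$ and $a'$, and Ann gains from her disclosure.

\section{Model}\label{sec:model}

There are $n$ agents and a budget of $1$. A \emph{profile} is a finite set $E$ of
projects, partitioned into the sets $E_1,\dots,E_n$ that the agents own. Project
$e$ has a value $v(e)>0$ and a size, or cost, $s(e)\in(0,1]$. Both extend
additively to sets. A set is \emph{feasible} if its size is at most $1$. Write
\[
\OPT(A,z)=\max\{v(S): S\subseteq A,\ s(S)\le z\}.
\]

\subsection{Mechanisms}

A deterministic \emph{mechanism} $M$ selects a feasible set $M(E)\subseteq E$ at
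every profile. Agent $i$'s utility is $v(M(E)\cap E_i)$.

\begin{definition}
$M$ is \textbf{strategyproof} if
$v(M(E)\cap E_i)\ge v(M(E\setminus A)\cap E_i)$ for every profile $E$, agent $i$
and set $A\subseteq E_i$. It has \textbf{ratio} $\alpha$ if
$\OPT(E,1)\le\alpha\, v(M(E))$ for every profile $E$.
\end{definition}

\subsection{Allowances}

The mechanisms below give each agent $i$ an \emph{allowance} $z_i\ge0$, with
$\sum_i z_i\le1$, and fund a subset of $E_i$ of size at most $z_i$. The subset is
chosen by a \emph{packing rule}, which selects from each set $A$ and capacity
$z\in[0,1]$ a subset of $A$ of size at most $z$. Denote the value of that subset by
$p(A,z)$.

\begin{definition}
For $\gamma\ge1$, a packing rule is \textbf{$\gamma$-regular} if
\begin{enumerate}
\item[(P1)] $p(A,z)$ is nondecreasing in $A$ and in $z$;
\item[(P2)] $p(A,z)\ge\OPT(A,z)/\gamma$; and
\item[(P3)] $p(A,z)\ge v(e)$ for every $e\in A$ with $s(e)\le z$.
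\end{enumerate}
\end{definition}

\emph{Exact packing}, $p=\OPT$, is $1$-regular. It amounts to letting each agent
spend her allowance as she likes. Other packing rules are needed only in Section
\ref{sec:comp}.

\section{The Cutoff Mechanism}\label{sec:mech}

Call a project \emph{large} if its size exceeds $1/2$, and \emph{small} otherwise.
A feasible set contains at most one large project. The \emph{density} of $e$ is
$v(e)/s(e)$.

Lay the small projects end to end on $[0,\infty)$ in decreasing order of density,
each on a half-open interval whose length is its size. Break ties by an order
fixed in advance. Agent $i$'s \emph{quota} $q_i$ is the length of the part of
$[0,1)$ that her projects cover.

For a \emph{cutoff} $\lambda\in(0,\infty]$, let $D_\lambda$ be the set of small
projects of density at least $\lambda$, so that $D_\infty=\varnothing$. The cutoff
is \emph{admissible} if $s(D_\lambda)\le1$. For each agent $i$, put
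\[
X_i(\lambda)=D_\lambda\setminus E_i,\qquad
Y_i(\lambda)=E\setminus(E_i\cup D_\lambda),\qquad
u_i(\lambda)=p\bigl(E_i,\,1-s(X_i(\lambda))\bigr).
\]
These are the projects for which $i$ must leave room, the other agents' remaining
projects, and the value that $i$ can fund after leaving that room.

\begin{definition}
Agent $i$ has an \textbf{offer} at $\lambda$ if $\lambda$ is admissible and she
owns a large project $e$, called a \textbf{witness}, such that
\begin{align}
p\bigl(Y_i(\lambda),\,s(e)\bigr)&\le t\,u_i(\lambda), \tag{O1}\label{O1}\\
p\bigl(Y_i(\lambda),\,1\bigr)&\le t\,u_i(\lambda)+v(e). \tag{O2}\label{O2}
\end{align}
\end{definition}

Offers are computed by the mechanism from the reported profile. The two
conditions cover the two ways in which $i$'s projects can enter an optimal
solution. If they do not fit beside the witness, they leave the other agents less
than $s(e)$, and \eqref{O1} applies. If they do fit, then $i$ could fund them
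together with the witness. This limits their value, and the weaker bound
\eqref{O2} suffices.

\begin{definition}
The \textbf{cutoff mechanism} sets allowances as follows.
\begin{enumerate}
\item If there is an offer, take the one with the highest cutoff $\lambda$,
breaking ties in favor of the agent with the lowest index. Call its agent $i$ the
\textbf{leader}. Set $z_i=1-s(X_i(\lambda))$, and set
$z_k=s(E_k\cap D_\lambda)$ for every $k\ne i$.
\item If there is no offer, set $z_k=q_k$ for every $k$.
\end{enumerate}
Each agent's projects are then packed within her allowance.
\end{definition}

Whether an offer exists depends on $\lambda$ only through $D_\lambda$. The highest
cutoff is therefore attained, either at $\infty$ or at the density of a small
project. In both cases of the definition, the allowances sum to at most $1$.

\begin{theorem}\label{thm:sp}
Under any packing rule satisfying \textup{(P1)}, an agent's allowance never falls
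when she reveals an additional project. Hence the cutoff mechanism is
strategyproof.
\end{theorem}

The reason is that disclosure cannot create an offer for another agent. It can
remove one of the discloser's own offers only by making its cutoff inadmissible,
and then her quota is at least the allowance that the offer gave her.

\section{Efficiency}\label{sec:eff}

\begin{theorem}\label{thm:ratio}
With exact packing, the cutoff mechanism has ratio $\rho=1+t<2.325$ for every
number of agents. With a $\gamma$-regular packing rule, where $1\le\gamma\le t$, it
has ratio $\gamma^5\rho$.
\end{theorem}

When there is a leader, the bound follows quickly from \eqref{O1} and \eqref{O2}.
The main work is to show that the quotas are good enough when there is no offer.

To that end, each large project is given a score: its value plus a premium for
the budget it leaves unused. The premium is chosen so that the project with the
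highest score passes \eqref{O1} at a suitable cutoff. If there is no offer, it
must fail \eqref{O2}, which exhibits a much more valuable large project. That
project must in turn fail \eqref{O1}, and so must the large project in the set
that defeats it. Each of these two failures costs a factor $t$. When $t^3=t+1$,
they are together incompatible with the quotas falling short.

The analysis is tight for this mechanism. Let five different agents own
\[
(\varepsilon,\varepsilon^2),\quad (1,\,0.1),\quad
\Bigl(\tfrac{1-2\varepsilon}{t},\,0.7\Bigr),\quad
\bigl(t(1-\varepsilon),\,0.9\bigr),\quad
\bigl(t^2(1-\varepsilon),\,1\bigr)
\]
for a small $\varepsilon>0$. The third agent always fails \eqref{O2} because of the
fifth project. The fourth and fifth projects each fit only at cutoffs that
exclude the second. There, each fails \eqref{O1} against the preceding large
project together with the second. At cutoffs where its owner cannot fund it,
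\eqref{O1} fails as well. So there is no offer, and the mechanism obtains
$1+\varepsilon$. The optimum is at least $1+t(1-\varepsilon)$.

For arbitrary mechanisms, the argument of Section \ref{sec:ex} gives a lower
bound. For two agents it is the known golden-ratio bound \cite{FJ,CKK}.

\begin{proposition}\label{prop:lower}
Let $n\ge2$, and let $r>1$ solve $r^n=r+1$. No deterministic strategyproof
mechanism for $n$ agents has a ratio below $1+1/r$. This bound tends to $2$ as $n$
grows.
\end{proposition}

\section{Computation}\label{sec:comp}

Exact packing is NP-hard. An arbitrary approximation scheme cannot replace it,
because the scheme may return less when it is given more projects or more room. A
scheme that optimizes exactly over a growing family of sets avoids this problem.

\begin{theorem}\label{thm:poly}
For every fixed $\varepsilon>0$, there is a deterministic strategyproof mechanism
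with ratio $\rho+\varepsilon$ that runs in polynomial time on rational inputs.
\end{theorem}

\section{Discussion and Related Literature}\label{sec:lit}

The paper belongs to the study of approximate mechanism design without money
\cite{PT}. Agents who manipulate by withholding appear in assignment problems
\cite{DG,CGL}, in kidney exchange \cite{AFKP}, and in matchings and more general
exchange systems \cite{CKKM}.

For knapsack constraints, Chen, Gravin and Lu \cite{CGL} give a randomized
constant-factor mechanism, and Feigenbaum and Johnson \cite{FJ} obtain sharper
results for two agents. The closest work is \cite{CKK}. Besides the ratios $3$ and
$2$ mentioned above, it shows that the golden ratio is optimal for deterministic
mechanisms when all densities are equal.

Two ingredients come from earlier papers. Reading quotas off the fractional
greedy solution, and letting each agent optimize within her quota, is the
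approach of \cite{CKK}. The packing rule behind Theorem \ref{thm:poly} adapts the
maximal-in-range scheme of Dobzinski and Nisan \cite{DN}. The properties needed
from both are proved below. The new elements are the offers, their ranking by
cutoff, and the scoring argument for profiles without an offer.

The tight example shows where further progress would have to come from. There the
third project fits beside both small ones, but \eqref{O2} gives its owner no
credit for the value of the projects she accommodates. Such credit cannot simply
be added, since one agent's disclosure could then create an offer for another,
and the proof of Theorem \ref{thm:sp} would fail. I do not know whether the ratio
$2$ is attainable deterministically.

\appendix
\section{Proofs}

\subsection*{Proof of Theorem \ref{thm:sp}}

We first record three facts about the quota of an agent $k$.
\begin{enumerate}
\item[(Q1)] \emph{$q_k$ does not fall when $k$ adds a project.} The covered part of
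$[0,1)$ does not shrink. The other agents' projects move weakly to the right, so
they cover no more of it than before.
\item[(Q2)] \emph{If $\lambda$ is admissible, then
$s(E_k\cap D_\lambda)\le q_k\le1-s(X_k(\lambda))$.} Indeed, all of $D_\lambda$
lies within $[0,1)$.
\item[(Q3)] \emph{If $\lambda$ is inadmissible, then $q_k\ge1-s(X_k(\lambda))$.}
Indeed, $[0,1)$ is covered entirely by projects of $D_\lambda$.
\end{enumerate}

Let $E'$ arise from $E$ by giving agent $k$ one more project, and use primes for
quantities at $E'$. Offers behave as follows.
\begin{enumerate}
\item[(A)] \emph{An offer of $j\ne k$ at $E'$ is also an offer at $E$.} In passing
from $E'$ to $E$, the sets $D_\lambda$, $X_j(\lambda)$ and $Y_j(\lambda)$ can only
shrink. Admissibility is preserved. By (P1), the left sides of \eqref{O1} and
\eqref{O2} do not rise, and the right sides do not fall.
\item[(B)] \emph{An offer of $k$ at $E$ remains an offer at $E'$ if its cutoff
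remains admissible.} The sets $X_k(\lambda)$ and $Y_k(\lambda)$ are unchanged, and
$u_k(\lambda)$ does not fall.
\end{enumerate}

Suppose that $k$ is the leader at $E$, with cutoff $\lambda$. If $\lambda$ is
admissible at $E'$, then (A) and (B) show that $k$ is the leader at $E'$, with a
cutoff $\lambda'\ge\lambda$. Since $X_k(\lambda')\subseteq X_k(\lambda)$, we have
$z_k'\ge z_k$. If $\lambda$ is inadmissible at $E'$, then every cutoff admissible
at $E'$ exceeds $\lambda$. By (A), no other agent has an offer at $E'$. So either
$k$ leads at a higher cutoff, and again $z_k'\ge z_k$, or there is no offer, and
$z_k'=q_k'\ge z_k$ by (Q3).

Now suppose that $k$ is not the leader at $E$, possibly because there is none.
Then $z_k\le q_k$ by (Q2). If $k$ leads at $E'$, or if $E'$ has no offer, then
$z_k'\ge q_k'\ge q_k\ge z_k$ by (Q2) and (Q1). Otherwise some $j\ne k$ leads at
$E'$, with a cutoff $\lambda'$. By (A), the profile $E$ has a leader, with a cutoff
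$\lambda\ge\lambda'$. Therefore
\[
z_k'=s(E_k'\cap D'_{\lambda'})\ge s(E_k\cap D_\lambda)=z_k .
\]

In every case $z_k'\ge z_k$, so $p(E_k',z_k')\ge p(E_k,z_k)$ by (P1). Adding hidden
projects back one at a time proves strategyproofness. \qed

\subsection*{Proof of Theorem \ref{thm:ratio}}

Fix a $\gamma$-regular packing rule with $1\le\gamma\le t$, and fix a profile. Let
$T=\OPT(E,1)$. We will use $1<t<\sqrt2$ and the following consequences of
$t^3=t+1$:
\begin{equation}\label{eq:id}
\rho=t^3,\qquad t^2-1=\frac1t,\qquad t^2\rho-1=t^4=t\rho .
\end{equation}

\begin{lemma}\label{lem:leader}
If there is an offer, then the mechanism obtains at least $T/(\gamma^5\rho)$.
\end{lemma}

\begin{proof}
Let $i$ be the leader, with cutoff $\lambda$ and witness $e$. Write
\[
u=u_i(\lambda),\qquad f=v(X_i(\lambda)),\qquad Y=Y_i(\lambda),\qquad
U=u_i(\infty)=p(E_i,1).
\]
By (P2), the mechanism obtains at least $(u+f)/\gamma$. By (P3), $v(e)\le U$. The
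other agents' projects form the set $Y\cup X_i(\lambda)$, so for every
$z\in[0,1]$,
\begin{equation}\label{eq:others}
\OPT(E\setminus E_i,z)\le\gamma\,p(Y,z)+f .
\end{equation}

We claim that $U\le\gamma^2(u+f)$. If $\lambda=\infty$, then $U=u$ and the claim
holds. Suppose that $\lambda<\infty$ and $U>\gamma^2(u+f)$. Then
$\gamma tu+f\le tU/\gamma$. By \eqref{eq:others}, \eqref{O1} and \eqref{O2},
\begin{align*}
p(E\setminus E_i,s(e))&\le\gamma tu+f\le tU,\\
p(E\setminus E_i,1)&\le\gamma tu+f+\gamma v(e)
\le\Bigl(\frac t\gamma+\gamma-1\Bigr)U+v(e)\le tU+v(e).
\end{align*}
The last step uses $1\le\gamma\le t$. Thus $i$ has an offer at $\infty$, contrary
to the choice of $\lambda$. This proves the claim.

Let $Z$ be agent $i$'s part of an optimal set. If $s(Z)>1-s(e)$, then the rest of
that set has size less than $s(e)$. By \eqref{eq:others} and \eqref{O1},
\[
T\le\gamma U+\gamma tu+f .
\]
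If $s(Z)\le1-s(e)$, then $e\notin Z$ because $e$ is large, and $Z\cup\{e\}$ is
feasible. Hence $v(Z)\le\gamma U-v(e)$. By \eqref{eq:others} and \eqref{O2},
\[
T\le\gamma U+(\gamma-1)v(e)+\gamma tu+f\le(2\gamma-1)U+\gamma tu+f .
\]
Since $\gamma\le2\gamma-1\le\gamma^2$, both cases give
\[
T\le\gamma^4(u+f)+\gamma tu+f\le\gamma^4\rho\,(u+f).\qedhere
\]
\end{proof}

For profiles without an offer, we need more notation. In the arrangement of small
projects on $[0,\infty)$, let $\delta(x)$ be the density of the project covering
$x$, or $0$ if there is none. The function $\delta$ is nonincreasing. Define
\[
F(c)=\int_0^c\delta(x)\,dx,\qquad
H(c)=2F(c/2)=\int_0^c\delta(x/2)\,dx,\qquad
\phi=F(1/2).
\]
Small projects of total size at most $c$ are worth at most $F(c)$. Also
$F(c)\le H(c)$ and $H(1)=2\phi$. Since $F(c)-F(c/2)\ge\delta(c)\,c/2$,
\begin{equation}\label{eq:H}
H(c)\le2\phi-c\,\delta(c)\qquad\text{for } c\le1/2 .
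\end{equation}

For a large project $g$, let $c_g=1-s(g)<1/2$. Let $P_g$ be the set of small
projects of density greater than $\delta(c_g)$. These lie to the left of $c_g$, so
$s(P_g)\le c_g$. Define the \emph{score} of $g$ and the top score by
\[
\Psi(g)=v(g)+H(c_g),\qquad
\Psi^*=\max\bigl(\{2\phi\}\cup\{\Psi(g): g\text{ large}\}\bigr).
\]
A \emph{challenger} of $g$ is a collection of projects outside $P_g$ with total
size at most $s(g)$. Its small projects may be taken fractionally, with size and
value counted pro rata. Its large project, if it has one, must be whole.

\begin{lemma}\label{lem:score}
Let $S$ be a challenger of $g$. If $S$ contains a large project $h$, then the rest
of $S$ is worth at most $H(c_h)-H(c_g)$. Otherwise $v(S)\le H(1)-H(c_g)$. In both
cases,
\[
v(S)+H(c_g)\le\Psi^* .
\]
\end{lemma}

\begin{proof}
Put $c'=c_h$ in the first case and $c'=1$ in the second. The small part of $S$ has
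size at most $c'-c_g$. Arrange it from the origin in decreasing order of density.
Its density at position $x$ is at most $\delta(x)$, since it is a subcollection of
the small projects. That density is also at most $\delta(c_g)$, since $S$ avoids
$P_g$. It is therefore at most
\[
\delta(\max\{x,c_g\})\le\delta\Bigl(\frac{x+c_g}2\Bigr).
\]
Integrating over $0\le x\le c'-c_g$ bounds the value of the small part by
$H(c')-H(c_g)$. So $v(S)+H(c_g)$ is at most $\Psi(h)$ in the first case and at
most $2\phi$ in the second.
\end{proof}

\begin{lemma}\label{lem:alt}
If there is no offer, then every large project $g$ satisfies at least one of the
following.
\begin{enumerate}
\item[(a)] It has a challenger, made of whole projects, worth more than $t\,v(g)$.
\item[(b)] Some feasible set disjoint from $P_g$ is worth more than $\rho\,v(g)$.
\end{enumerate}
In particular, if $\rho\,v(g)\ge T$, then \textup{(a)} holds and
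\begin{equation}\label{eq:step}
t\,v(g)+H(c_g)<\Psi^* .
\end{equation}
\end{lemma}

\begin{proof}
Let $i$ own $g$, and choose $\lambda$ with $D_\lambda=P_g$. Since
$s(P_g)\le c_g$, this cutoff is admissible, and $u_i(\lambda)\ge v(g)$ by (P3). The
set $Y_i(\lambda)$ is disjoint from $P_g$. As $g$ is not a witness, either
\eqref{O1} fails, which gives (a), or \eqref{O2} fails, which gives (b). If
$\rho\,v(g)\ge T$, then (b) is impossible, and \eqref{eq:step} follows from (a) and
Lemma \ref{lem:score}.
\end{proof}

\begin{lemma}\label{lem:nooffer}
If there is no offer, then $T\le\rho\phi$.
\end{lemma}

\begin{proof}
Suppose that $T>\rho\phi$.

\emph{Step 1: the top score is high.} A feasible set of small projects is worth at
most $2\phi<T$. So an optimal set consists of a large project $g_0$ and small
projects of some value $y_0$, where $y_0\le F(c_{g_0})\le\min\{\phi,H(c_{g_0})\}$.
Since $\rho>2$,
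\[
v(g_0)=T-y_0>T-T/\rho>T/\rho .
\]
Thus \eqref{eq:step} applies to $g_0$ and gives $t(T-y_0)+y_0<\Psi^*$. Hence
\begin{equation}\label{eq:T}
tT<\Psi^*+(t-1)\phi .
\end{equation}
With $T>\rho\phi$ and \eqref{eq:id}, this yields
$\Psi^*>(t^2+1)\phi=(2+1/t)\phi$. The top score is therefore attained by a large
project $g^*$. Put
\[
w=v(g^*),\qquad q=c_{g^*}\,\delta(c_{g^*})\ge0 .
\]
By \eqref{eq:H},
\begin{equation}\label{eq:psi}
\Psi^*\le w+2\phi-q .
\end{equation}
Comparing the two bounds on $\Psi^*$ gives
\begin{equation}\label{eq:phi}
\phi<t(w-q).
\end{equation}
In particular $q<w$. Next, \eqref{eq:T}, \eqref{eq:psi}, \eqref{eq:phi} and
\eqref{eq:id} give
\[
tT<w+\rho\phi<(1+t\rho)w=t^2\rho\,w ,
\]
so $T<\rho\,tw$. By Lemma \ref{lem:alt},
\begin{equation}\label{eq:rich}
\text{every large project worth at least $tw$ satisfies (a) and \eqref{eq:step}.}
\end{equation}

\emph{Step 2: there is a much more valuable large project.} By Lemma
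\ref{lem:score}, every challenger of $g^*$ is worth at most $w$. So $g^*$ satisfies
(b): there is a feasible set $S$, disjoint from $P_{g^*}$, with $v(S)>\rho w>2w$.

The set $S$ cannot be split into two challengers of $g^*$. If it had only small
projects, it could be split fractionally into two parts of size at most $1/2$. If
its large project had size at most $s(g^*)$, it could be split into that project
and the remainder. Hence $S$ contains a large project $g_2$ with
$c_{g_2}<c_{g^*}$.

Let $y_2$ be the value of the rest of $S$. That part has size at most $c_{g_2}$,
and its densities are at most $\delta(c_{g^*})$. Therefore
\begin{equation}\label{eq:g2}
y_2\le q,\qquad y_2\le H(c_{g_2}),\qquad v(g_2)>\rho w-y_2>tw .
\end{equation}

\emph{Step 3: the challenger of $g_2$ contains a valuable large project.} By
\eqref{eq:rich}, $g_2$ has a challenger $S_1$, made of whole projects, with
\[
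v(S_1)>t\,v(g_2)>t(\rho w-y_2)\ge t(\rho w-q)>2t(w-q)>2\phi .
\]
So $S_1$ contains a large project $g_1$. Let $y_1$ be the value of the rest of
$S_1$. That part has size less than $1/2$, so $y_1\le\phi$. By Lemma
\ref{lem:score} and \eqref{eq:g2},
\begin{equation}\label{eq:g1}
y_1+y_2\le H(c_{g_1}),\qquad v(g_1)>t(\rho w-y_2)-y_1 .
\end{equation}
Using $y_2\le q$ and $y_1\le\phi<t(w-q)$, we get
\[
v(g_1)>t(\rho w-q)-t(w-q)=t^2w>tw .
\]

\emph{Step 4: the contradiction.} By \eqref{eq:rich}, inequality \eqref{eq:step}
holds for $g_1$. Substituting \eqref{eq:g1} and \eqref{eq:psi} into it gives
\[
t^2(\rho w-y_2)-t\,y_1+y_1+y_2<w+2\phi-q .
\]
Rearrange, and use $y_1\le\phi$, $y_2\le q$ and $t^2-1<1$:
\[
(t^2\rho-1)\,w<2\phi+(t-1)y_1+(t^2-1)y_2-q\le\rho\phi .
\]
By \eqref{eq:id}, this says $t^4w<t^3\phi$, that is, $tw<\phi$. This contradicts
\eqref{eq:phi}.
\end{proof}

To finish the proof of the theorem, suppose that there is no offer. Let $G$ be the
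set of small projects lying entirely within $[0,1)$. Either $G$ contains every
small project, or it covers $[0,1/2)$, because a small project has size at most
$1/2$. In both cases $v(G)\ge\phi$. Each agent $k$'s part of $G$ fits within $q_k$.
By (P2) and Lemma \ref{lem:nooffer}, the mechanism obtains at least
$\phi/\gamma\ge T/(\gamma\rho)$. Lemma \ref{lem:leader} covers the profiles with an
offer. \qed

\subsection*{Proof of Proposition \ref{prop:lower}}

Suppose that a deterministic strategyproof mechanism has a ratio
$\alpha<1+1/r=r^{n-1}$. Choose sizes $1/2<s_1<\dots<s_n<1$, and let each agent $j$
own one project, of value $r^j$ and size $s_j$. At most one project is funded, and
the optimum is $r^n$. So the mechanism funds the project of some agent $j\ge2$.

Now give $j$ a second project, of value $r^j-\varepsilon$ and size $1-s_{j-1}$.
Strategyproofness guarantees her at least $r^j$, so her first project is still
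funded. Nothing fits beside it. But her second project fits beside that of agent
$j-1$. Hence
\[
\alpha\ge\frac{r^j-\varepsilon+r^{j-1}}{r^j},
\]
which is false for small $\varepsilon>0$. Finally, $r\to1$ as $n\to\infty$. \qed

\subsection*{Proof of Theorem \ref{thm:poly}}

Fix an integer $k\ge4$ and put $\gamma=1+1/k\le t$. Given $A$ and $z$, let $N$ be
the least power of two that is at least $|A|^2$. Consider the sets $K\cup L$ such
that $K\subseteq A$, $|K|\le k$ and $s(K)\le z$, while $L\subseteq A\setminus K$
satisfies
\begin{equation}\label{eq:round}
\sum_{e\in L}\Bigl\lceil\frac{N\,s(e)}{z-s(K)}\Bigr\rceil\le N .
\end{equation}
If $s(K)=z$, only $L=\varnothing$ is allowed. Every such set has size at most $z$.
The packing rule selects one of greatest value. For fixed $k$, this takes
polynomial time: enumerate $K$, and solve the knapsack problem \eqref{eq:round},
which has integer capacity $N$, by dynamic programming.

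Increasing $z$ preserves \eqref{eq:round}. So does doubling $N$, because
$\lceil2x\rceil\le2\lceil x\rceil$. The family of eligible sets therefore grows
with $A$ and $z$, which proves (P1). Taking $K$ to be a singleton proves (P3).

For (P2), let $O$ attain $\OPT(A,z)$. If $|O|\le k$, then $O$ is eligible.
Otherwise, let $K$ consist of its $k$ most valuable projects, and put
$L=O\setminus K$ and $h=|L|$. If $L$ satisfies \eqref{eq:round}, then $O$ is again
eligible. If not, the sum in \eqref{eq:round} lies between $N$ and $N+h$, and its
largest term is at least $N/h\ge h$. Deleting that project restores
\eqref{eq:round}. It is worth no more than any member of $K$, and so at most
$v(O)/(k+1)$. Hence $p(A,z)\ge v(O)/\gamma$.

The rule is thus $\gamma$-regular. With $m$ projects, the cutoff mechanism examines
at most $m+1$ cutoffs and $m$ witnesses. A rational number $x\ge0$ is compared
exactly with $t$ through the sign of $x^3-x-1$. The mechanism therefore runs in
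polynomial time. It is strategyproof by Theorem \ref{thm:sp}. By Theorem
\ref{thm:ratio}, it has ratio $(1+1/k)^5\rho$, which is at most
$\rho+\varepsilon$ for large $k$. \qed

\end{document}
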